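\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Km}{\mathcal{K}_a^{\min}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Marginal density expansions for diffusions:\\ degenerate and abnormal minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small noise behaviour of the density of $(X_T^1,\dots,X_T^l)$, where $X$ is a $d$-dimensional hypoelliptic diffusion. The non-degeneracy condition of Deuschel, Friz, Jacquier and Violante is replaced by an index condition which allows infinitely many, focal and abnormal minimizers. It holds at every reachable point if the diffusion vector fields and their first brackets span at the starting point. For smooth coefficients we determine the density up to explicit powers of the noise parameter. For real-analytic coefficients we obtain a complete expansion, in which fractional powers may enter the exponent. In particular, analytic heat kernels of step two have a complete short time expansion at every pair of points. An example of Martinet type shows that this is false in step three.
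\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion and let $X^\e$ solve the It\^o equation
\begin{equation}\label{sde}
dX^\e_t=b(\e,X^\e_t)\,dt+\e\,\sigma(X^\e_t)\,dW_t,\qquad X^\e_0=x_0^\e\in\R^d .
\end{equation}
Our subject is the density $f^\e$ of the first $l$ coordinates $Y^\e=\Pi_lX^\e_T$, at a fixed point $a\in\R^l$. Let $\Lambda$ be the least energy of a control which steers the limiting system to $\{\Pi_lx=a\}$. Deuschel, Friz, Jacquier and Violante \cite{DFJV} proved that
\begin{equation}\label{old}
f^\e(a)=e^{-\Lambda/\e^2}e^{c_2/\e}\e^{-l}\,(c_0+O(\e))
\end{equation}
under H\"ormander's condition and the following hypotheses:

\smallskip
\noindent(i) the minimizing controls are finite in number;\\
(ii) each has an invertible deterministic Malliavin matrix;\\
(iii) the starting point is non-focal along each of them;\\
(iv) if there are several, the energy is a smooth function of the target near $a$.

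\smallskip
We drop (i), (iii) and (iv), and weaken (ii) to a second order condition (IND). This condition holds for \emph{every} reachable $a$ if the vector fields $\sigma_i$, $[\sigma_i,\sigma_j]$ span $\R^d$ at the starting point. Let $\Lambda_\e=\Lambda+O(\e)$ be the least energy for the drift $b(\e,\cdot)$ and the starting point $x_0^\e$. Theorem \ref{main} states that, for smooth coefficients,
\begin{equation}\label{bounds}
c\,\e^{-l}\le f^\e(a)\,e^{\Lambda_\e/\e^2}\le C\e^{-l-d}.
\end{equation}
For real-analytic coefficients it gives an expansion to all orders, with leading term
\begin{equation}\label{leading}
f^\e(a)\sim c_0\,\e^{-\alpha}\Big(\log\frac1\e\Big)^{k}\exp\Big(-\frac{\Lambda}{\e^2}+\sum_{j=1}^{p}\frac{\mu_j}{\e^{j/p}}\Big),
\end{equation}
where $c_0>0$, $\alpha\in[l,l+d]$ is rational, and $k\ge0$, $p\ge1$ are integers. The logarithm and the fractional powers do occur. For instance, a shift of the starting point in the focal example of \cite{DFJV} produces the factor $\exp(\frac38\e^{-2/3})$.

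Degenerate minimizers have been studied for a long time. Ben Arous \cite{BA} treated the heat kernel off the cut locus. Manifolds of minimizers appear in Takanobu--Watanabe \cite{TW}, Kusuoka--Stroock \cite{KS94} and Inahama--Taniguchi \cite{IT}. The strongest general results known to us concern short time and $l=d$. They are due to Barilari--Boscain--Neel \cite{BBN} and Neel--Sacchelli \cite{NS}, who develop a method of Molchanov \cite{Mo}. They allow arbitrary conjugate points, bound the algebraic factor between $t^{-d/2}$ and $t^{-d+1/2}$, and lead to expansions in powers and logarithms for analytic phases. They require every minimizing geodesic to be strongly normal. When a minimizer is \emph{abnormal}, that is, when its Malliavin matrix is singular, one has L\'eandre's logarithmic asymptotics \cite{Le}, expansions on the diagonal \cite{BA2}, and results for structures with an explicit kernel, such as those of Li--Mao--Zhang \cite{LMZ} for the free step-two group with three generators. We know of no earlier general expansion off the diagonal in that case.

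Corollary \ref{short} extends the bounds and expansions just mentioned to all pairs of points of a step-two structure on $\R^d$, and to its marginals. One would like to have them under H\"ormander's condition alone. \emph{This is false.} In section \ref{martinet} we give bounded analytic vector fields of step three on $\R^3$, without drift, and two points at distance one between which the heat kernel satisfies
\begin{equation}\label{counter}
e^{-C/\sqrt t}\le f(t,a)\,e^{1/(2t)}\le e^{-c/\sqrt t}.
\end{equation}
Thus two is the largest step for which no condition on the points is needed. We do not claim that (IND) is necessary at an individual point, and we have no general formula for $\alpha$, $k$ or $c_0$.

The proof has three parts. An exact penalty and a Gaussian partition of unity turn $f^\e(a)$ into a finite-dimensional integral of non-degenerate Laplace problems. In each of these the endpoint is normalized by a matrix which interpolates between the scale $\e$ of the first Wiener chaos and the scale $\e^2$ of the second; this gives estimates that are uniform across abnormal controls. Finally, the integral is expanded with the rectilinearization theorem of Cluckers--Miller \cite{CM}.

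Several ingredients are borrowed. Index conditions for abnormal controls are due to Agrachev--Sarychev \cite{AS}. They are known to yield Lipschitz continuity \cite{AL,ABB} and subanalyticity \cite{AG} of the distance; see \cite{RR} for recent work. Propositions \ref{goh} and \ref{penalty} adapt arguments from that theory. Finite-dimensional reduction at degenerate minima of Gaussian integrals goes back at least to Ellis--Rosen \cite{ER}, and our partition of unity is a form of the Hubbard--Stratonovich transformation. We use rough paths in Laplace's method as in \cite{IK,IT}, and we deduce positivity of a density from a regular preimage as in Ben Arous--L\'eandre \cite{BAL}.

\section{The main theorem and its corollaries}

Fix $T>0$, $1\le l\le d$ and $a\in\R^l$. As in \cite{DFJV}, the maps $b$, $\sigma=(\sigma_1,\dots,\sigma_m)$ and $\e\mapsto x_0^\e$ are smooth and bounded together with all derivatives (but see remark \ref{loc}). We regard them as defined for all real $\e$, and put $\sigma_0=b(0,\cdot)$, $x_0=x_0^0$. We always assume the weak H\"ormander condition
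\begin{equation}
\sigma_1,\dots,\sigma_m\text{ and the iterated brackets of }\sigma_0,\dots,\sigma_m\text{ span }\R^d\text{ at }x_0. \tag{H}
\end{equation}
For small $\e>0$ the density $f^\e(y)$ then exists and is continuous in $(\e,y)$. The letters $c,C$ denote positive constants which do not depend on $\e$, nor on the auxiliary variables $u,q$ below.

Let $H$ be the Cameron--Martin space, with norm $|\cdot|$. For $h\in H$ solve
\[
d\phi_t=b(\e,\phi_t)\,dt+\sigma(\phi_t)\,dh_t,\qquad\phi_0=x_0^\e,
\]
let $J_t$ be the derivative of $\phi_t$ in the initial point, and set
\[
\psi_\e(h)=\Pi_l\phi_T,\qquad\Lambda_\e=\inf\{\tfrac12|h|^2:\psi_\e(h)=a\},\qquad\Lambda=\Lambda_0 .
\]
We call $a$ \emph{reachable} if $\Lambda<\infty$, and write $\Km$ for the set of minimizers at $\e=0$. If $\sigma_1,\dots,\sigma_m$ are bracket generating everywhere, every $a$ is reachable; see \cite[Section 2]{DFJV}.

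With $\xi_t=J_t\int_0^tJ_r^{-1}\sigma(\phi_r)\,dk_r$ and summation over $i$, we have $D\psi_\e(h)k=\Pi_l\xi_T$ and
\begin{equation}\label{second}
D^2\psi_\e(h)[k,k]=\Pi_lJ_T\int_0^TJ_t^{-1}\big(2\,\partial\sigma_i\,\xi_t\,dk^i_t+\partial^2b[\xi_t,\xi_t]\,dt+\partial^2\sigma_i[\xi_t,\xi_t]\,dh^i_t\big).
\end{equation}
We use the following standard facts. The map $(\e,h)\mapsto\psi_\e(h)$ is smooth, its derivatives are bounded on bounded sets, and $|\psi_\e(h)|\le C(1+|h|)$. The components of $D^2\psi_\e(h)$ have bounded kernels, so they are Hilbert--Schmidt operators. If $\e_n\to\e$ and $h_n\to h$ weakly, then $\phi$ and $J^{\pm1}$ converge uniformly, so that $\psi$, $D\psi$, $D^2\psi$ converge in norm. Since weak convergence and convergence of norms imply strong convergence, for reachable $a$ we get:
\begin{equation}\label{compact}
\begin{gathered}
\text{if }\e_n\to0,\ \psi_{\e_n}(h_n)\to a\text{ and }\limsup\tfrac12|h_n|^2\le\Lambda,\\
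\text{then a subsequence of }h_n\text{ converges in norm to an element of }\Km .
\end{gathered}
\end{equation}

The \emph{index} of a quadratic form is here the supremum of the dimensions of the subspaces on which it is positive definite.

\begin{definition}[Condition (IND)]
Condition (IND) holds if $a$ is reachable and, whenever $h\in\Km$ and $\lambda\in\R^l\setminus\{0\}$ satisfy $\lambda\cdot D\psi_0(h)=0$, the form $\lambda\cdot D^2\psi_0(h)$ has infinite index.
\end{definition}

Under hypothesis (ii) of the introduction no such $\lambda$ exists. The following criterion, a version of Goh's test \cite{AS}, is much weaker than (ii).

\begin{proposition}\label{goh}
Let $a$ be reachable. Suppose that for $\e=0$ and each $h\in\Km$ the vectors
\[
\Pi_lJ_TJ_t^{-1}V(\phi_t),\qquad t\in[0,T],\quad V\in\{\sigma_i,[\sigma_i,\sigma_j]:1\le i,j\le m\},
\]
span $\R^l$. Then (IND) holds. In particular it holds if the $\sigma_i$ and $[\sigma_i,\sigma_j]$ span $\R^d$ at $x_0$, or at one point of each minimizing trajectory.
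\end{proposition}

\begin{proof}
Let $\lambda\cdot D\psi_0(h)=0$, $\lambda\ne0$, and put $p_t=(J_TJ_t^{-1})^*(\lambda,0)$. Then $p_t$ annihilates all $\sigma_i(\phi_t)$. Hence $\langle p_t,[\sigma_i,\sigma_j](\phi_t)\rangle>0$ on an interval, for some $i,j$. Take distinct interior points $t_1,\dots,t_n$ of this interval. Let $\gamma$ be a smooth loop in the $(i,j)$-plane of $\R^m$, vanishing outside $[0,1]$, with $\int\gamma^id\gamma^j=1$. Put $k_t=\sum_\nu v_\nu\gamma((t-t_\nu)/\tau)$ for $v\in\R^n$. As $\tau\to0$ the total variation of $k$ stays bounded, and $\xi_t-\sigma(\phi_t)k_t\to0$ uniformly. By \eqref{second},
\[
\lambda\cdot D^2\psi_0(h)[k,k]\to2\sum_\nu v_\nu^2\,\langle p_{t_\nu},[\sigma_i,\sigma_j](\phi_{t_\nu})\rangle .
\]
So the index is at least $n$, for every $n$.
\end{proof}

\begin{proposition}\label{penalty}
Under (IND) there are $R_0,\e_0>0$ such that, for $0\le\e\le\e_0$,
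\begin{equation}\label{pen}
\Lambda_\e=\min_{h\in H}\big(\tfrac12|h|^2+R_0|\psi_\e(h)-a|\big).
\end{equation}
In particular $\e\mapsto\Lambda_\e$ is finite and Lipschitz on $[0,\e_0]$.
\end{proposition}

\begin{proof}
The minimum is attained by weak lower semicontinuity, and it equals $\Lambda_\e$ if a minimizer satisfies $\psi_\e(h)=a$. If the claim fails, there are thus $\e_n\le n^{-2}$ and minimizers $h_n$ for $R_0=n$ with $\psi_{\e_n}(h_n)\ne a$. Comparison with an element of $\Km$ gives $\frac12|h_n|^2+n|\psi_{\e_n}(h_n)-a|\le\Lambda+C/n$. Let $\lambda_n$ be the unit vector in the direction of $a-\psi_{\e_n}(h_n)$. By \eqref{compact} we may assume $h_n\to h\in\Km$ and $\lambda_n\to\lambda$. The first and second order conditions at $h_n$ are
\[
h_n=n\,D\psi_{\e_n}(h_n)^*\lambda_n,\qquad \lambda_n\cdot D^2\psi_{\e_n}(h_n)[k,k]\le|k|^2/n\quad\text{for }k\in\ker D\psi_{\e_n}(h_n).
\]
The first gives $\lambda\cdot D\psi_0(h)=0$. So $\lambda\cdot D^2\psi_0(h)$ is positive definite on a space of dimension $l+1$. This space meets each of the kernels non-trivially, which contradicts the second condition for large $n$. The Lipschitz property follows because the minimizers in \eqref{pen} are bounded.
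\end{proof}

\begin{theorem}[Small noise]\label{main}
Assume (H) and (IND).

\noindent(a) For all small $\e>0$,
\[
c\,\e^{-l}e^{-\Lambda_\e/\e^2}\le f^\e(a)\le C\e^{-l-d}e^{-\Lambda_\e/\e^2}.
\]
(b) Assume also that $x_0^\e$, $b(\e,x)$ and $\sigma(x)$ are real-analytic for $\e$ near $0$ and $x$ near the minimizing trajectories. Then there is an integer $p\ge1$ such that $\Lambda_\e=\Lambda+\sum_{j\ge p}\lambda_j\e^{j/p}$, a series which converges for small $\e\geq0$. Moreover there are a rational $\alpha\in[l,l+d]$ and polynomials $P_0,P_1,\dots$ of bounded degree, $P_0$ with positive leading coefficient, such that for every $n$
\begin{equation}\label{expansion}
f^\e(a)=e^{-\Lambda_\e/\e^2}\e^{-\alpha}\Big(\sum_{j=0}^n\e^{j/p}P_j\big(\log\tfrac1\e\big)+o(\e^{n/p})\Big)\qquad\text{as }\e\downarrow0 .
\end{equation}
In particular \eqref{leading} holds.
\end{theorem}

We prepare the proof by writing $f^\e(a)$ as a finite-dimensional integral. Put $R=R_0+1$ and $\rho^2=8(\Lambda+2)$. We shrink $\e_0\le1$ when convenient, and assume $\Lambda_\e\le\Lambda+\frac12$. Let $E\subset H$ be a space of smooth paths of finite dimension $N$, let $P$ be the orthogonal projection onto $E$, and let $\kappa\ge1$. For $\theta=(\e,u,q)$ in
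\[
\Theta=[0,\e_0]\times\{u\in E:|u|\le\rho\}\times\{q\in\R^l:|q|\le R\}
\]
define
\[
\cL_\theta(h)=\tfrac12|h|^2+\tfrac\kappa2|Ph-u|^2+q\cdot(a-\psi_\e(h)),\qquad S(\theta)=\min_H\cL_\theta .
\]

\begin{lemma}\label{convex}
One can choose $E$ and $\kappa$ so that $\cL_\theta$ has a unique minimizer $h=h(\theta)$, which is smooth in $\theta\in\Theta$, and no other critical point of norm at most $\rho$. With $L=D\psi_\e(h)$ and $K=D^2\psi_\e(h)$,
\begin{gather}
h+\kappa(Ph-u)=L^*q,\qquad q\cdot K-\kappa P\le\tfrac18 I,\label{crit}\\
q\cdot\big(\psi_\e(h+k)-\psi_\e(h)-Lk\big)-\tfrac\kappa2|Pk|^2\le\tfrac1{16}|k|^2\qquad\text{for all }k\in H.\label{global}
\end{gather}
\end{lemma}

\begin{proof}
A minimizer exists and satisfies $\cL_\theta(h)\le\cL_\theta(u)$. By the linear growth of $\psi$ it has $|h|<\rho_1$, for some $\rho_1>\rho$ independent of $E,\kappa$. For the same reason \eqref{global} holds for all $|h|\le\rho_1$ and $|k|\ge\rho_2$, with $\rho_2$ independent of $E,\kappa$.

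The operators $\mathsf T=q\cdot D^2\psi_\e(h)$ with $|h|\le\rho_1+\rho_2$, $|q|\le R$, $0\le\e\le\e_0$ form a norm-compact set of compact operators. Choose $E$ with $\|\mathsf T-P\mathsf TP\|\le\frac18$ and $\kappa\ge\|\mathsf T\|$ for all of them. Then $\mathsf T-\kappa P\le\frac18I$, and Taylor's formula gives \eqref{global} for all $|h|\le\rho_1$ and all $k$. Hence any critical point with $|h|\le\rho_1$ satisfies $\cL_\theta(h+k)\ge\cL_\theta(h)+\frac7{16}|k|^2$. This proves uniqueness, and the implicit function theorem gives smoothness.
\end{proof}

The function $S$ is concave in $q$, with $\partial_qS=a-\psi_\e(h)$. Put
\[
\Phi_\e(u)=\max_{|q|\le R}S(\e,u,q),
\]
and let $q(\e,u)$ be the maximizer of least norm. Functions of $\theta$ become functions of $(\e,u)$ by inserting $q(\e,u)$. The maximizers are characterized by $q\cdot\partial_qS=R|\partial_qS|$. With \eqref{pen} this gives
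\begin{equation}\label{below}
\Phi_\e(u)=\tfrac12|h|^2+\tfrac\kappa2|Ph-u|^2+R|\psi_\e(h)-a|\ \ge\ \Lambda_\e+\tfrac\kappa2|Ph-u|^2+|\psi_\e(h)-a| .
\end{equation}
If $h_\e$ is a control which attains $\Lambda_\e$, then testing $\cL_\theta$ with $h_\e$ gives
\begin{equation}\label{above}
\Phi_\e(u)\le\Lambda_\e+\tfrac\kappa2|Ph_\e-u|^2 .
\end{equation}
In particular $\min_u\Phi_\e(u)=\Lambda_\e$.

Now let $\e>0$, and let $Z$ be $Y^\e$ with $W$ replaced by $W+h/\e$. Writing $LW$, $PW$ for Wiener integrals, define $\cR$ and $G$ by
\[
Z=\psi_\e(h)+\e LW+\e^2\cR,\qquad G=\exp\big(q\cdot\cR-\tfrac\kappa2|PW|^2\big).
\]
The matrix $LL^*$ may be singular, so we normalize by $M=(LL^*+\e^2I)^{1/2}$. Put
\[
A=M^{-1}L,\quad B=\e M^{-1},\quad F=AW+B\cR,\quad y=\frac{M^{-1}(a-\psi_\e(h))}{\e},\quad s=\frac{\Phi_\e(u)-\Lambda_\e}{\e^2}.
\]
Then $Z-a=\e M(F-y)$ and, using \eqref{below} for the last relation,
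\begin{equation}\label{AB}
AA^*+B^2=I,\qquad BL=\e A,\qquad|y|\le s .
\end{equation}
Let $g=g(\e,u)$ be the density at $y$ of the law of $F$ under the measure $G\,d\PP$:
\begin{equation}\label{g}
g=(2\pi)^{-l}\int_{\R^l}\E\big[Ge^{i\zeta\cdot(F-y)}\big]\,d\zeta .
\end{equation}

The next proposition carries the probabilistic part of the argument, and is proved in section \ref{wiener}. We write $\|\cdot\|_{k,p}$ for the Sobolev norms on Wiener space, and $\D^\infty$ for the space of functionals for which all of them are finite.

\begin{proposition}\label{key}
Let $0<\e\le\e_0$ and $|u|\le\rho$.

\noindent(i) For every $n$ there are $C,k$ such that, for all $\Gamma\in\D^\infty$ and $\zeta\in\R^l$,
\[
\big|\E[G\,\Gamma e^{i\zeta\cdot F}]\big|\le C\|\Gamma\|_{k,8}\,(1+s)^C(1+|\zeta|)^{-n}.
\]
In particular $0\le g\le C(1+s)^C$. Moreover $\cR$ extends to a smooth map from $\Theta$ to $\D^\infty$.

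\noindent(ii) If $\e$ is small and $s\le1$, then $g\ge c$.

\noindent(iii) We have
\begin{equation}\label{rep}
f^\e(a)\,e^{\Lambda_\e/\e^2}=\Big(\frac\kappa{2\pi}\Big)^{N/2}\e^{-N-2l}\int_{|u|\le\rho}e^{-s}g\,\det B\,du+O\big(e^{-1/(2\e^2)}\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of theorem \ref{main}]
\emph{Lower bound.} By \eqref{above}, $\{s\le1\}$ contains a ball of radius $c\e$. Also $\det B\ge c\e^l$. So the integral in \eqref{rep} is at least $c\e^{N+l}$.

\smallskip
\emph{Upper bound.} It suffices to show, for integers $n\ge1$, that
\begin{equation}\label{volume}
\int_{s\le n}\det B\,du\le Cn^C\e^{N+l-d}.
\end{equation}
Up to a constant factor, the left side is the volume of the set of pairs $(u,q')\in E\times\R^l$ with $s\le n$ and $q'=q+Bw$, $|w|\le1$. For such a pair, \eqref{crit}, \eqref{below} and \eqref{AB} give
\[
|Ph-u|+|h-L^*q'|\le Cn\e .
\]
Put $p_t=(J_TJ_t^{-1})^*(q',0)$. The path $(\phi,p)$ is uniformly bounded and solves
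\[
\dot\phi=b+\sigma_i\dot h^i,\qquad\dot p=-(\partial b+\partial\sigma_i\,\dot h^i)^*p,
\]
while $L^*q'$ has time derivative $\sigma(\phi)^*p$. So $(\phi,p)$ solves the Hamiltonian equations of $\langle p,b(\e,x)\rangle+\frac12|\sigma(x)^*p|^2$ up to an error of $L^1$-norm at most $Cn\e$.

Multiply the Hamiltonian vector field by a cutoff equal to one on a large ball. By Gronwall's lemma $(\phi,p)$ stays within $Cn\e$ of the exact solution $(\bar\phi,\bar p)$ which starts at $(x_0^\e,p_0)$. Let $\bar h(p_0)=\int_0^\cdot\sigma(\bar\phi)^*\bar p\,dt$ and $\bar q(p_0)=\Pi_l\bar p_T$. These are uniformly Lipschitz functions of $p_0$, which ranges in a bounded subset of $\R^d$, and
\begin{equation}\label{shadow}
|h-\bar h(p_0)|+|u-P\bar h(p_0)|+|q'-\bar q(p_0)|\le Cn\e .
\end{equation}
Cover the range of $p_0$ by $C\e^{-d}$ balls of radius $\e$. The pairs $(u,q')$ are then covered by as many balls of radius $Cn\e$. This proves \eqref{volume}, and hence (a).

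\smallskip
\emph{Subanalyticity.} Assume the hypothesis of (b). By Picard iteration in the complex domain, $\psi$ is analytic near $\{0\}\times\Km$. For small $\delta>0$ consider the compact set
\[
\Sigma=\{\theta\in\Theta:\ \e\le\delta,\ q\cdot\partial_qS=R|\partial_qS|,\ S\le\Lambda+\delta\}.
\]
By \eqref{below} and \eqref{compact}, $h(\theta)$ is close to $\Km$ for $\theta\in\Sigma$. By the analytic implicit function theorem, $h$, $S$ and $LL^*$ are analytic near $\Sigma$. So $\Sigma$ is semianalytic.

Below, ``subanalytic'' means globally subanalytic. This class of sets and functions is closed under first order definitions. Choose $\e_1\le\delta$ with $\Lambda_\e\le\Lambda+\delta/2$ for $\e\le\e_1$. Then
\[
\mathcal D=\{(\e,u):0<\e\le\e_1,\ |u|\le\rho,\ \Phi_\e(u)\le\Lambda+\delta\}
\]
is subanalytic, and so are the functions $q$, $\Phi$, $\Lambda_\e=\min_u\Phi_\e(u)$, $B$, $y$, $s$ on it. A bounded subanalytic function of one variable is a convergent Puiseux series to the right of $0$. Since $\Lambda_\e-\Lambda=O(\e)$, the assertion on $\Lambda_\e$ follows. Outside $\mathcal D$ we have $s\ge\delta/(2\e^2)$. Up to an exponentially small error, the integral in \eqref{rep} is therefore
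\[
\mathcal I(\e)=\int_{\{u:(\e,u)\in\mathcal D\}}e^{-s}g\,\det B\,du .
\]

\emph{Rectilinearization.} We use \cite[Theorem 1.5]{CM}, without parameters, together with the remark after it on integer exponents. It says the following. Given finitely many subanalytic functions on $\mathcal D$, this set is, up to a null set, a finite disjoint union of images of analytic diffeomorphisms defined on bounded open cells $O=O'\times(0,1)^r$. On each cell the pull-back of each function is zero or of the form $z^\gamma U$. Here $z$ is the variable in $(0,1)^r$, $\gamma\in\mathbb Z^r$, and $U$ is analytic without zeros near $\overline O$. A bounded function has $\gamma\ge0$, so it extends analytically to a neighbourhood of $\overline O$.

Apply this to the components of the bounded functions
\[
\e,\quad u,\quad q,\quad B,\quad(1+s)^{-1},\quad(1+s)^{-1}y,
\]
and work on one cell, on which $\e=z^\gamma U$. Then $\theta$, $L$, $B$, $\cR$, $\log G$ and the absolute value of the Jacobian have bounded derivatives of all orders. The $z$-derivatives of $s$ and $y$ are bounded by polynomials in $s$. By \eqref{AB}, the smooth function $BL$ is $O(z^\gamma)$. It thus vanishes to order $\gamma_i$ on the face $z_i=0$. Taylor's formula with integral remainder, in one variable at a time, shows that $A=BL/\e$ has bounded $z$-derivatives of all orders.

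It follows that a $z$-derivative of order $j$ of $Ge^{i\zeta\cdot(F-y)}$ has the form $G\,\Gamma e^{i\zeta\cdot(F-y)}$, where $\|\Gamma\|_{k,8}\le C_{j,k}(1+s)^{C_j}(1+|\zeta|)^j$. By \eqref{g} and proposition \ref{key}(i), every $z$-derivative of $e^{-s}g$ is bounded. Hence $\mathcal I(\e)\,d\e$ is a finite sum of images, under maps $z^\gamma U$, of densities on $O$ whose $z$-derivatives are all bounded.

\smallskip
\emph{Expansion.} The rest is classical \cite[Chapter 7]{AGV}. Take a fine partition of unity on $\overline O$. Only neighbourhoods of points where $z^\gamma=0$ matter. At such a point, consider the variables $z_i$ which vanish there and have $\gamma_i>0$. Absorb $U$ and the remaining factors of $z^\gamma$ into one of them. Locally this preserves the domain. After integrating out all other variables, we are left with the image under $z^\gamma$ of $\varphi(z)\,dz$, where $\varphi$ is smooth with compact support on a closed orthant and all $\gamma_i>0$.

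Integration by parts shows that $\int z^{\tau\gamma}\varphi(z)\,dz$ is meromorphic in $\tau\in\mathbb C$. Its poles lie among the points $-j/\gamma_i$, $j\ge1$, and have order at most $N+1$. It decays rapidly at infinity in vertical strips. Mellin inversion and a shift of the contour expand the image density, to any order, in terms $\e^{j/p-1}(\log\e)^k$ with $k\le N$ and a suitable $p$.

This gives an expansion of $f^\e(a)e^{\Lambda_\e/\e^2}$ whose remainder estimates hold for almost every $\e$, and so for every small $\e$ by continuity. By (a) it has a first non-zero term, whose exponent $\alpha$ lies in $[l,l+d]$ and whose leading coefficient is positive.
\end{proof}

\begin{remark}[Unbounded coefficients]\label{loc}
The theorem and its corollaries remain true if only the $x$-derivatives of $b,\sigma$ of order at least one are bounded. Indeed, cut the coefficients off outside a large ball. This changes neither $\Lambda_\e$ nor $\Km$. The two densities differ in $L^1$ by at most twice the exit probability, which is $O(e^{-\mathsf J/\e^2})$ with $\mathsf J$ as large as we wish. Both have gradients $O(\e^{-C})$, by the Kusuoka--Stroock estimate quoted in lemma \ref{KS}, which allows such coefficients. By interpolation they differ uniformly by $O(\e^{-C}e^{-\mathsf J/((l+1)\e^2)})$. This covers all step-two Carnot groups, whose vector fields are affine in exponential coordinates.
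\end{remark}

\subsection{Corollary on short time asymptotics}

\begin{corollary}[Short time]\label{short}
Let $dX=b(X)\,dt+\sigma(X)\,dW$, $X_0=x_0$, and assume that the $\sigma_i$ and $[\sigma_i,\sigma_j]$ span $\R^d$ at $x_0$. Let $f(t,\cdot)$ be the density of $\Pi_lX_t$. Let $a\in\R^l$ be any point for which the control distance $\mathsf d$ from $x_0$ to $\{\Pi_lx=a\}$, defined by $\sigma_1,\dots,\sigma_m$, is finite. Then for small $t$
\[
c\,t^{-l/2}\le f(t,a)\,e^{\mathsf d^2/(2t)}\le C\,t^{-(l+d-1)/2}.
\]
If $b,\sigma$ are real-analytic, then $f(t,a)e^{\mathsf d^2/(2t)}$ has a complete expansion in powers of $t^{1/p}$, for some $p$, and of $\log t$. In particular
\[
f(t,a)\sim c_0\,t^{-\alpha/2}\big(\log\tfrac1t\big)^ke^{-\mathsf d^2/(2t)},\qquad c_0>0,\quad\alpha\in\mathbb Q\cap[l,l+d-1],\quad k\in\{0,1,\dots\}.
\]
The assumption at $x_0$ can be replaced by (H) and (IND) for $\sigma_0=0$.
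\end{corollary}

\begin{proof}
Take $T=1$, $\e^2=t$ and $b(\e,\cdot)=\e^2b$. Then $\Lambda=\mathsf d^2/2$. Since $\psi_\e-\psi_0=O(\e^2)$ on bounded sets, \eqref{pen} gives $\Lambda_\e=\Lambda+O(\e^2)$. Everything follows from proposition \ref{goh} and theorem \ref{main}, once we gain a factor $\e$ in \eqref{volume}.

In the proof of \eqref{shadow} the drift may now be counted as part of the error. Then $|\sigma(\bar\phi)^*\bar p|$ is conserved, so $|\bar h(p_0)|=|\sigma(x_0)^*p_0|$. By \eqref{below}, $|h|^2=\mathsf d^2+O(n\e^2)$ on $\{s\le n\}$. Thus $p_0$ satisfies $\big||\sigma(x_0)^*p_0|-\mathsf d\big|\le Cn\e$. As $\sigma(x_0)\ne0$, the range of $p_0$ is covered by $Cn\e^{1-d}$ balls of radius $\e$.
\end{proof}

\subsection{Corollary on regular minimizers}

We next identify the coefficient of $1/\e$ when no minimizer is abnormal, and recover \eqref{old} without hypothesis (iv). Analyticity is not needed. Under (ii), non-degeneracy of a minimizer is equivalent to non-focality \cite[Section 3]{DFJV}.

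\begin{corollary}\label{regular}
Assume (H), let $a$ be reachable, and let $D\psi_0(h)$ be onto for every $h\in\Km$. Define $q_h$ by $h=D\psi_0(h)^*q_h$, and put
\[
\hat Y(h)=\partial_\e\psi_\e(h)|_{\e=0},\qquad c_2=\max_{h\in\Km}q_h\cdot\hat Y(h).
\]
Then $\log f^\e(a)=-\Lambda/\e^2+c_2/\e+o(1/\e)$. If $\Km$ consists of finitely many non-degenerate minima of the energy on $\{\psi_0=a\}$, then \eqref{old} holds with $c_0>0$.
\end{corollary}

\begin{proof}
For $h\in\Km$ choose $k_h$ with $D\psi_0(h)k_h=-\hat Y(h)$. Testing \eqref{pen} with $h+\e k_h$ gives $\Lambda_\e\le\Lambda-\e q_h\cdot\hat Y(h)+O(\e^2)$. Conversely, any sequence $\e\to0$ has a subsequence along which $h_\e\to h\in\Km$. Testing \eqref{pen} at $0$ with $h_\e-\e k_h$ gives $\Lambda\le\Lambda_\e+\e c_2+o(\e)$. So $\Lambda_\e=\Lambda-c_2\e+o(\e)$, and the first claim follows from theorem \ref{main}(a).

For the second, \eqref{below} and \eqref{above} show that $\Phi_0$ is minimal exactly at the points $u_0=Ph_0$, $h_0\in\Km$. The first order condition in \eqref{pen} gives $|q_{h_0}|\le R_0<R$. By lemma \ref{convex}, $h(0,u_0,q_{h_0})=h_0$. At this point $\partial_qS=0$, and $\partial_q^2S=-L(D^2\cL_\theta)^{-1}L^*$ is negative definite. Hence, near $(0,u_0)$, the maximizer $q(\e,u)$ is smooth and $\psi_\e(h)=a$. So $y=0$ there, and $\Phi$, $A$, $B$, $\e^{-l}\det B$ are smooth. Moreover
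\[
\Phi_0(u)\ge\Lambda+c|h-h_0|^2+\tfrac\kappa2|Ph-u|^2\ge\Lambda+c|u-u_0|^2 .
\]
Thus $\Phi_\e$ has a non-degenerate local minimum $u_\e$ near $u_0$. Its value is smooth in $\e$ and equals $\Lambda-\e q_{h_0}\cdot\hat Y(h_0)+O(\e^2)$.

Minima with $q_{h_0}\cdot\hat Y(h_0)<c_2$ make exponentially small contributions to \eqref{rep}. At the others $s(\e,u_\e)$ is bounded. By \eqref{g} and proposition \ref{key}(i), the gradient of $g$ in $(\e,u)$ is $O((1+s)^C)$. Therefore $g(\e,u_\e+\e v)=g_0+O(\e(1+|v|)^C)$ with a constant $g_0$. The substitution $u=u_\e+\e v$ in \eqref{rep} now gives \eqref{old}, and $c_0>0$ by theorem \ref{main}(a).
\end{proof}

\section{Infinite index and non-degeneracy on Wiener space}\label{wiener}

This section proves proposition \ref{key}. We write $\nabla$ for the Malliavin derivative and refer to \cite{Nu} for its calculus. Let $Z(\e,\eta,h)=\Pi_lx_T$, where
\[
dx=b(\e,x)\,dt+\sigma(x)\,dh+\eta\,\sigma(x)\,dW
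\]
starts at $x_0^\e$. By the usual moment estimates for the differentiated equations, this is a smooth $\D^\infty$-valued function of $(\e,\eta,h)$, with derivatives bounded on bounded sets. We have $Z=Z(\e,\e,h)$, and so
\[
\cR=\int_0^1(1-r)\,\partial_\eta^2Z(\e,r\e,h)\,dr .
\]
Thus $\cR$ is smooth on $\Theta$, and
\begin{equation}\label{taylor}
\cR=Q+O(\e)\quad\text{in }\D^\infty,\qquad\text{where }Q=\tfrac12\partial_\eta^2Z(\e,0,h).
\end{equation}
Since $\nabla^jZ(\e,\eta,h)=\eta^jD_h^jZ(\e,\eta,h)$, we have $\nabla^2Q=K$. Also $Q$ is even in $W$. So $Q$ is a constant plus an element of the second chaos, and $\nabla Q=KW$. By \eqref{AB}, both $F$ and $\log G$ are bounded in $\D^\infty$. By \eqref{crit}, $\dot h$ depends continuously on $\theta\in\Theta$ in the supremum norm, and in particular is bounded.

\begin{lemma}\label{expint}
$\E[G^4]\le C$. Consequently $\|G\,\Gamma\|_{k,2}\le C_k\|\Gamma\|_{k,8}$.
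\end{lemma}

\begin{proof}
The variable $\e^2\log G$ is at most a constant plus a stochastic integral with bracket $O(\e^2)$. Hence $\E[G^p]\le e^{C_p/\e^2}$ for $p\geq1$. It is therefore enough to bound $\E[G^4]$ along a sequence of parameters converging to some $\theta_\infty\in\Theta$, with $\e\to0$.

Let $\mathbf W$ be the Stratonovich Brownian rough path, $\|\mathbf W\|$ its homogeneous $\frac25$-H\"older norm, and $\mathsf n=1+\|\mathbf W\|$. We use four facts from \cite[Chapters 10, 11 and 13]{FV}: $\mathsf n$ has Gaussian tails; the dilations $\delta_\e\mathbf W$ satisfy Schilder's large deviation principle; solutions of rough equations are continuous in the data; and their flows have derivatives bounded in terms of the norm of the driver and of the vector fields.

Write the equation for $x$ in Stratonovich form, as an equation driven by $(t,h,\delta_{1/\mathsf n}\mathbf W)$, with $\eta\mathsf n$ as an additional constant state variable. This driver is bounded. So the third derivative of the solution in $\eta\mathsf n\in[0,2]$ is bounded. For $\e\le\delta\le1$, Taylor's formula gives
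\[
|\cR-Q|\le C\e\mathsf n^3\le2C\delta\mathsf n^2\qquad\text{on }\{\e\|\mathbf W\|\le\delta\}.
\]
The variable $X=q\cdot Q-\frac\kappa2|PW|^2$ has the form $\E X+\frac12\sum\nu_j(\xi_j^2-1)$, with independent standard normal $\xi_j$. Here $|\E X|+\sum\nu_j^2\le C$, and $\nu_j\le\frac18$ by \eqref{crit}. So $\E e^{6X}\le C$. For a small fixed $\delta$, H\"older's inequality gives $\E[G^4;\,\e\|\mathbf W\|\le\delta]\le C$.

On the other hand $\e^2\log G$ is a jointly continuous function of $(\theta,\delta_\e\mathbf W)$. At $(\theta_\infty,k)$, $k\in H$, this function equals the left side of \eqref{global}. A path $k\in H$ whose lift has norm at least $\delta$ satisfies $|k|\ge c\delta$. Varadhan's upper bound on a closed set \cite[Section 4.3]{DZ}, whose moment condition was checked above, yields
\[
\limsup\e^2\log\E[G^4;\,\e\|\mathbf W\|\ge\delta]\le\sup_{|k|\ge c\delta}\big(\tfrac14|k|^2-\tfrac12|k|^2\big)<0 .
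\]
The last claim of the lemma follows from the chain rule and H\"older's inequality.
\end{proof}

H\"ormander's condition enters only through the following crude bound.

\begin{lemma}\label{KS}
Let $\gamma$ be the least eigenvalue of the Malliavin matrix of $Z$, or of $Y^\e$. Then $\|\gamma^{-1}\|_{L^p}\le C_p\e^{-C_p}$ for every $p<\infty$.
\end{lemma}

\begin{proof}
We use the estimate of Kusuoka--Stroock \cite[Theorem 2.17 and Corollary 3.25]{KS85}, in the following form. Consider a Stratonovich equation with drift $V_0$, diffusion fields $V_1,\dots,V_m$, solution $x$ and Jacobian $J$. Suppose $\sum_V\langle V,\omega\rangle^2\ge v|\omega|^2$ at the starting point, where $0<v\le1$ and $V$ runs over $V_1,\dots,V_m$ and the brackets of length at most $j$. Then for $\tau\le1$ the inverse of
\[
\mathcal C_\tau=\sum_{i=1}^m\int_0^\tau\big(J_t^{-1}V_i(x_t)\big)^{\otimes2}dt
\]
has $L^p$-norm at most $C(\tau v)^{-C}$. The constant depends only on $p$, $j$, the dimensions and bounds for the coefficients.

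For \eqref{sde} we have $V_i=\e\sigma_i$ and $V_0\to\sigma_0$ smoothly, so (H) allows $v=c\e^{2j}$ for some $j$. Take $\tau=\e^2\le T$. The Cameron--Martin density of the shift $h/\e$ on $[0,\tau]$ has second moment $\exp(\e^{-2}\int_0^\tau|\dot h|^2dt)\le C$. By Cauchy--Schwarz, the polynomial bound on $\mathcal C_\tau^{-1}$ persists after the shift. Finally, the Malliavin matrix of $x_T$ dominates $J_T\mathcal C_\tau J_T^*$, and $J_T^{-1}$ has bounded moments with or without the shift.
\end{proof}

\subsection{Decay of the characteristic function}

For a unit vector $\omega\in\R^l$ put $F_\omega=\omega\cdot F$.

\begin{lemma}\label{small}
For every integer $j\geq1$ there are $\delta,C>0$ such that, if $\e\le\delta$ and $\e^2s\le\delta$, then
\[
\PP(|\nabla F_\omega|\le r)\le Cr^j\qquad\text{for all }|\omega|=1\text{ and }\sqrt\e\le r\le1 .
\]
\end{lemma}

\begin{proof}
We first note that $\delta$ can be chosen with the following property. If $\e\le\delta$, $\e^2s\le\delta$, $|\lambda|=1$ and $|L^*\lambda|\le\e^{3/4}$, then $\lambda\cdot K$ has at least $2j$ eigenvalues greater than $\delta$. Otherwise \eqref{below} and \eqref{compact} would give, in the limit, a pair $h\in\Km$, $\lambda\ne0$ which violates (IND).

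We may assume $r\le\frac1{10}$. By \eqref{taylor}, $\nabla F_\omega$ differs from the Gaussian vector
\[
\mathcal N=A^*\omega+(B\omega\cdot K)W
\]
by more than $r$ with probability at most $C(\e/r)^j\le Cr^j$. It remains to bound $\PP(|\mathcal N|\le2r)$. Put $\beta=|B\omega|$.

If $\beta\le\sqrt r$, then $|A^*\omega|^2=1-\beta^2\ge\frac9{10}$. The event then forces $|(B\omega\cdot K)W|\ge\frac12$, which has probability at most $C\beta^{2j}\le Cr^j$.

If $\beta>\sqrt r$, then $\lambda=B\omega/\beta$ satisfies $|L^*\lambda|\le\e/\beta\le\e^{3/4}$, by \eqref{AB}. The components of $\mathcal N$ along $2j$ suitable eigenvectors of $\lambda\cdot K$ are then independent normal variables with standard deviations at least $\delta\beta$. The probability is at most $C(r/\beta)^{2j}\le Cr^j$.
\end{proof}

\begin{proof}[Proof of proposition \ref{key}(i)]
By lemma \ref{expint} we may assume $|\zeta|\ge1$. Put $\omega=\zeta/|\zeta|$ and $k=n+1$, and normalize $\|\Gamma\|_{k,8}=1$. Integrate by parts $n+1$ times along $\nabla F_\omega/|\nabla F_\omega|^2$. As $\|\e M\|\le C$, we have $|\nabla F_\omega|^2\ge c\gamma$. Lemmas \ref{expint} and \ref{KS} give, for some integer $\nu=\nu(n)$,
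\begin{equation}\label{crude}
|\E[G\,\Gamma e^{i\zeta\cdot F}]|\le C\e^{-\nu/2}|\zeta|^{-n-1}.
\end{equation}

For a second bound, let $\chi:[0,\infty)\to[0,1]$ be smooth, zero on $[0,\frac12]$ and one on $[1,\infty)$. For $0<r\le1$ insert the factor $\chi(|\nabla F_\omega|^2/r^2)$, and integrate by parts $n+1$ times along
\[
\chi\big(2|\nabla F_\omega|^2/r^2\big)\,\nabla F_\omega/|\nabla F_\omega|^2 .
\]
This field agrees with the previous one wherever the inserted factor or one of its derivatives is non-zero. The Sobolev norms of the field and of the factor are bounded by powers of $1/r$. After enlarging $\nu$ we obtain
\begin{equation}\label{fine}
|\E[G\,\Gamma e^{i\zeta\cdot F}]|\le Cr^{-\nu}|\zeta|^{-n-1}+C\,\PP(|\nabla F_\omega|\le r)^{1/2}.
\end{equation}

Take $\delta$ from lemma \ref{small} with $j=2n\nu$. If $\e>\delta$ or $\e^2s>\delta$, then $\e^{-2}\le C(1+s)$ and \eqref{crude} suffices. Otherwise put $r=|\zeta|^{-1/\nu}$. Use \eqref{crude} if $r<\sqrt\e$, and \eqref{fine} with lemma \ref{small} if $r\ge\sqrt\e$. In both cases the bound is $C|\zeta|^{-n}$.
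\end{proof}

\subsection{Positivity}

The next lemma is known, with a better bound on the index; see \cite[Chapter 20]{ASk}. The version we need has a short proof.

\begin{lemma}\label{zero}
Let $V$ be a Euclidean space and $\cQ:V\to\R^r$ a homogeneous quadratic map such that $\omega\cdot\cQ$ has index greater than $r^2+r$ for every $\omega\ne0$. Then $\cQ$ has a zero at which $D\cQ$ is onto.
\end{lemma}

\begin{proof}
The critical set of $\cQ$ is the union of the kernels of the forms $\omega\cdot\cQ$, $|\omega|=1$. It is semialgebraic of dimension less than $\dim V$. So there are $v_0$ and an $r$-dimensional subspace $V'$ with $D\cQ(v_0)V'=\R^r$. The subspace $V''=\{v:D\cQ(v)V'=0\}$ has codimension at most $r^2$, and all points of $v_0+V''$ are regular. Minimize $|v|^2+n|\cQ(v_0+v)|$ over $V''$. If $\cQ\ne0$ at the minimum, the second order condition gives a unit $\omega$ with $\omega\cdot\cQ(k)\le|k|^2/n$ on a subspace of $V$ of codimension at most $r^2+r$. By compactness of the sphere this is impossible for large $n$.
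\end{proof}

\begin{proof}[Proof of proposition \ref{key}(ii)]
Take any sequence of points $(\e,u)$ with $\e\to0$ and $s\le1$. We show that $g$ has a positive limit along a subsequence. We may assume that $\theta$, $B$ and $y$ converge, and that $A^*\omega$ converges weakly for every $\omega$. Mark limits by $\infty$. By \eqref{below}, $h_\infty\in\Km$, and by \eqref{AB}, $B_\infty L_\infty=0$. Since $B_\infty$ is symmetric, (IND) shows that
\begin{equation}\label{index}
\omega\cdot B_\infty K_\infty\text{ has infinite index for every }\omega\in\ran B_\infty\setminus\{0\}.
\end{equation}

Suppose $k_n\to k$ weakly in $H$ and $|k_n|^2\to|k|^2+v$. Then
\[
\E[\Gamma e^{i\langle k_n,W\rangle}]\to e^{-v/2}\,\E[\Gamma e^{i\langle k,W\rangle}]\qquad\text{for all }\Gamma\in L^2,
\]
as one checks on exponentials of Wiener integrals. Also $\cR\to Q_\infty$ and, by lemma \ref{expint}, $G\to G_\infty$ in $L^2$. Adjoin to $W$ an independent standard normal vector in $\R^l$. This gives a white noise $\tilde W$ over $\tilde H=H\oplus\R^l$. Put
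\[
\tilde A=\big(A_\infty,\ (I-B_\infty^2-A_\infty A_\infty^*)^{1/2}\big),\qquad\tilde F=\tilde A\tilde W+B_\infty Q_\infty .
\]
Then $\tilde A\tilde A^*=I-B_\infty^2$ and $\E[Ge^{i\zeta\cdot F}]\to\E[G_\infty e^{i\zeta\cdot\tilde F}]$. By (i) and dominated convergence, $\tilde F$ has a continuous density $g_\infty$ under $G_\infty d\PP$, and $g\to g_\infty(y_\infty)$. We must show that this number is positive.

Let $\pi_0$ and $\pi_1$ be the orthogonal projections onto $\ker B_\infty$ and $\ran B_\infty$. The map $\pi_0\tilde A$ sends $V_0=\tilde A^*\ker B_\infty$ isometrically onto $\ker B_\infty$, and vanishes on $V_0^\perp$. By \eqref{index} and compactness of the sphere, there is a finite-dimensional $V_1\subset V_0^\perp$ on which
\[
\cQ(v)=\tfrac12B_\infty K_\infty[v,v]\in\ran B_\infty
\]
satisfies the hypothesis of lemma \ref{zero}. (If $B_\infty=0$, take $V_1=0$.)

Condition on the part of $\tilde W$ orthogonal to $V_0\oplus V_1$. Then $\tilde F$ and $\log G_\infty$ are polynomials of degree at most two in a standard normal vector $(v_0,v_1)\in V_0\oplus V_1$. The component $\pi_0\tilde F$ is an invertible affine function of $v_0$ alone. Choose $v_0$ so that it equals $\pi_0y_\infty$. As $\tau\to\infty$,
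\[
\tau^{-2}\pi_1\big(\tilde F(v_0,\tau v_1)-y_\infty\big)\to\cQ(v_1)
\]
locally in $C^1$. A regular zero persists under such perturbations. Hence the polynomial map $\tilde F$ takes the value $y_\infty$ at a point where its differential, which is block triangular, is onto. So, almost surely,
\[
\liminf_{r\to0}\,r^{-l}\,\E\big[G_\infty1_{\{|\tilde F-y_\infty|\le r\}}\,\big|\,\tilde W\text{ on }(V_0\oplus V_1)^\perp\big]>0 .
\]
Fatou's lemma gives $g_\infty(y_\infty)>0$.
\end{proof}

\subsection{The integral representation}

\begin{proof}[Proof of proposition \ref{key}(iii)]
For $u\in E$ put $\Gamma_u=\exp(-\frac\kappa2|PW-u/\e|^2)$, and let $f_u$ be the continuous density of $Y^\e$ under $\Gamma_ud\PP$. Each derivative of $e^{-\kappa|x|^2/2}$ is $O(e^{-|x|^2/4})$, so $\|\Gamma_u\|_{l+1,2}\le Ce^{-|u|^2/(8\e^2)}$. Lemma \ref{KS} and integration by parts give $\sup f_u\le C\e^{-C}e^{-|u|^2/(8\e^2)}$. Since $\int_E\Gamma_u\,du=(2\pi\e^2/\kappa)^{N/2}$,
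\[
f^\e=\Big(\frac\kappa{2\pi\e^2}\Big)^{N/2}\int_Ef_u\,du .
\]
Both sides are continuous, so this holds at $a$. By the choice of $\rho$, the region $|u|>\rho$ contributes $O(e^{-(\Lambda+1)/\e^2})$.

For $|u|\le\rho$, shift $W$ by $h/\e$. The product of the Cameron--Martin density and the shifted $\Gamma_u$ has logarithm
\[
-\frac{|h|^2+\kappa|Ph-u|^2}{2\e^2}-\frac{\langle h+\kappa(Ph-u),W\rangle}\e-\frac\kappa2|PW|^2
=-\frac{\Phi_\e(u)+q\cdot(Z-a)}{\e^2}+\log G,
\]
by \eqref{crit} and the definition of $\cR$. The term $q\cdot(Z-a)$ does not affect the density of $Z$ at $a$. As $Z-a=\e M(F-y)$,
\[
f_u(a)=e^{-\Phi_\e(u)/\e^2}\det(\e M)^{-1}g=e^{-\Lambda_\e/\e^2}\e^{-2l}e^{-s}g\,\det B .
\]
This proves \eqref{rep}.
\end{proof}

\section{Examples}

\subsection{A focal point and a fractional power in the exponent}

Take the focal example of \cite[Section 4.3]{DFJV} and move its starting point:
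\[
dY=\e\,dW^1+\e Z\,dW^2,\qquad dZ=\e\,dW^2,\qquad Y_0=0,\quad Z_0=\e/2 .
\]
Let $T=l=a=1$. The system is elliptic, so theorem \ref{main} applies by remark \ref{loc}. Since $Y_1=\e W^1_1+\frac12Z_1^2-\frac58\e^2$, conditioning on $Z_1=z$ gives
\[
f^\e(1)=\frac{e^{-3/4+O(\e^2)}}{2\pi\e^2}\,e^{-1/(2\e^2)}\int_\R\exp\Big(-\frac{z^4}{8\e^2}+\frac z{2\e}+\frac{5z^2}{16}\Big)dz .
\]
With $z=\e^{1/3}w$ the first two terms become $\e^{-2/3}(w/2-w^4/8)$. This has a unique, non-degenerate maximum at $w=1$. Hence
\[
f^\e(1)\sim c_0\,\e^{-4/3}\exp\Big(-\frac1{2\e^2}+\frac38\,\e^{-2/3}\Big).
\]
No change of the algebraic factor in \eqref{old} can account for this.

\subsection{Logarithms, flat phases and the largest algebraic factor}

Let $\Xi$ be smooth on $\R^2$, positive off the origin, and $o(|z|^2)$ at the origin. Put $\varphi(z)=\chi(z)\big(1-\sqrt{1-|z|^2+2\Xi(z)}\big)$, where $0\le\chi\le1$ has small support and equals one near $0$. The pair $Z=\e(W^2,W^3)$, $Y=\e W^1+\varphi(Z)$ is an elliptic diffusion of the form \eqref{sde}. Conditioning on $Z_1$ shows that the density of $Y_1$ satisfies
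\[
f^\e(1)\sim(2\pi\e^2)^{-3/2}e^{-1/(2\e^2)}\int_{|z|\le\delta}e^{-\Xi(z)/\e^2}dz .
\]
For $\Xi=z_1^2z_2^2+|z|^6$ the integral is of order $\e\log\frac1\e$, so logarithms occur. For $\Xi=\exp(-|z|^{-4})$ it is of order $(\log\frac1\e)^{-1/2}$, so theorem \ref{main}(b) fails for smooth coefficients. Such effects are known for heat kernels; see \cite{NS}.

The lower bound in \eqref{bounds} is attained by Brownian motion. For the upper bound take $dX=b(X)\,dt+\e\,dW$ on $\R$, with $T=\pi$ and $x_0=a=0$. Let $b(x)^2\ge1-x^2$, with equality for $|x|\le\frac12$. Wirtinger's inequality gives $\Lambda_\e=\pi/2$. If $\beta$ is a Brownian bridge on $[0,\pi]$, Girsanov's theorem gives
\[
f^\e(0)\,e^{\pi/(2\e^2)}\ge c\,\e^{-1}\,\E\big[e^{\frac12\int\beta^2};\ \e\|\beta\|_\infty\le\tfrac12\big]\ge c\,\e^{-2},
\]
because the first Fourier coefficient $\xi$ of $\beta$ is standard normal, is independent of the others, and satisfies $\xi^2\le\int\beta^2$. Products of this example attain the exponent $l+d$ whenever $l=d$.

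\subsection{A Martinet structure: failure in step three}\label{martinet}

On $\R^3$ consider
\[
\sigma_1=\partial_x+\sin^2y\,\partial_z,\qquad\sigma_2=\partial_y .
\]
These fields are analytic and bounded with all derivatives. They have step at most three everywhere, since $[\sigma_2,\sigma_1]=\sin2y\,\partial_z$ and $[\sigma_2,[\sigma_2,\sigma_1]]=2\cos2y\,\partial_z$. The It\^o and Stratonovich equations coincide. The point $a=(1,0,0)$ is at distance one from the origin, and the only minimizer is $h_t=(t,0)$. It is abnormal, of the kind studied by Montgomery \cite{Mon}. For $\lambda=(0,0,-1)$ we have $\lambda\cdot D\psi_0(h)=0$ and $\lambda\cdot D^2\psi_0(h)[k,k]=-2\int(k^2_t)^2dt$, so (IND) fails.

\begin{proposition}
Let $f(t,\cdot)$ be the density of $X_t$, where $dX=\sigma(X)\,dW$ and $X_0=0$. Then \eqref{counter} holds for small $t$. Thus both parts of theorem \ref{main}, and corollary \ref{short}, are false under the strong H\"ormander condition alone.
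\end{proposition}

\begin{proof}
Let $\e=\sqrt t$, let $\beta$ be a standard Brownian bridge on $[0,1]$, and put
\[
w_r=\e^{-2}\sin^2(\e\beta_r),\qquad\mu=\int_0^1w,\qquad v=\int_0^1(w-\mu)^2,\qquad\ell=\int_0^1\beta^2 .
\]
On $\Omega_1=\{\e\|\beta\|_\infty\le1\}$ we have $\beta^2/2\le w\le\beta^2$. Also $\PP(\Omega_1^c)\le2e^{-2/\e^2}$. Recall that, for $\omega>0$,
\begin{equation}\label{CM}
\E e^{-\omega^2\ell/2}=(\omega/\sinh\omega)^{1/2}.
\end{equation}
Under the probability proportional to $e^{-\omega^2\ell/2}d\PP$, the variable $\beta_r$ is centred normal with variance $\sinh(\omega r)\sinh(\omega(1-r))/(\omega\sinh\omega)\le1/(2\omega)$.

We first check that the moments of $1/v$ are bounded uniformly in $\e\le1$. Let $\mathsf N$ be the $\frac14$-H\"older norm of $\beta$. Since $w_r\le\mathsf N^2\sqrt r$, we have $w_r\le\mu/2$ for $r\le\mu^2/(4\mathsf N^4)$. Hence $v\ge\mu^4/(16\mathsf N^4)$. On $\Omega_1$ we have $\mu\ge\ell/2$, and $1/\ell$ has all moments by \eqref{CM}. Off $\Omega_1$, the path $\e|\beta|$ spends time at least $(2\e\mathsf N)^{-4}$ in $[\frac12,1]$, so $\mu\ge c\,\mathsf N^{-4}$. This proves the claim. By Anderson's inequality it also holds uniformly for bridges with endpoints near $0$.

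Rescale time to $[0,1]$ and condition on the second coordinate being $\e\beta$. The other two coordinates are then the Gaussian pair $(\e W^1_1,\e^3\int w\,dW^1)$. Evaluating its density at $(1,0)$ gives
\begin{equation}\label{exact}
f(t,a)=(2\pi)^{-3/2}\e^{-5}e^{-1/(2\e^2)}\;\E\Big[v^{-1/2}\exp\Big(-\frac{\mu^2}{2\e^2v}\Big)\Big].
\end{equation}
The moment bound shows that this conditioning produces the continuous version of the density.

\emph{Upper bound.} Off $\Omega_2=\{v\ge4\mu^2/\e\}$, the exponential inside the expectation is at most $e^{-1/(8\e)}$. On $\Omega_1\cap\Omega_2$ we have $\int\beta^4\ge v\ge\ell^2/\e$. There, Jensen's inequality for the probability measure $\beta_r^2\,dr/\ell$ gives
\[
\ell\le\ell\exp\Big(\frac1{2\e\ell}\int_0^1\beta^4-\frac\ell{2\e^2}\Big)\le e^{-\ell/(2\e^2)}\int_0^1\beta_r^2\,e^{\beta_r^2/(2\e)}dr .
\]
By \eqref{CM} and the variance bound, with $\omega=1/\e$, the right side has expectation at most $Ce^{-1/(2\e)}$. Therefore
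\[
\E[v^{-1/2};\Omega_1\cap\Omega_2]\le\E[(v\ell)^{-1}]^{1/2}\,\E[\ell;\Omega_1\cap\Omega_2]^{1/2}\le Ce^{-1/(4\e)} .
\]
The contribution of $\Omega_1^c$ is $O(e^{-1/\e^2})$. So the expectation in \eqref{exact} is $O(e^{-1/(8\e)})$.

\emph{Lower bound.} Let $k$ be the tent function of height one on $[0,2\e]$, so that $|k|^2=2/\e$. By the Cameron--Martin formula and the small ball estimate for the bridge,
\[
\PP(\|\beta-k\|_\infty\le\sqrt\e)\ge e^{-1/\e}\,\PP(\|\beta\|_\infty\le\sqrt\e)\ge e^{-C/\e}.
\]
On this event $\mu\le C\e$ and $c\e\le\int w^2\le C\e$. Hence $c\e\le v\le C\e$ and $\mu^2/(\e^2v)\le C/\e$. The expectation in \eqref{exact} is thus at least $e^{-C/\e}$. Powers of $\e$ are absorbed by changing $c$ and $C$, and \eqref{counter} follows.
\end{proof}

\end{document}
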